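\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\cc}{\mathcal C}
\newcommand{\ct}{\mathcal T}
\newcommand{\cw}{\mathcal W}
\newcommand{\ca}{\mathcal A}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\pr}{pr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Gluing and cluster tubes]{Gluing at a vertex and endomorphism algebras in cluster tubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yang proved that the endomorphism algebras of maximal rigid objects in a cluster tube are classified up to derived equivalence by the number of 3-cycles in their quivers. We give a short proof, over any field, which uses no mutations. It rests on one tilting complex, built from the injective modules over a branch of the quiver. We also give a short proof of Yang's description of the objects finitely presented by a maximal rigid object.
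\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Cluster tubes, defined by Barot--Kussin--Lenzing~\cite{BKL}, are 2-Calabi--Yau triangulated categories whose maximal rigid objects fail to be cluster-tilting. These objects were classified by Buan--Marsh--Vatne~\cite{BMV}, and Vatne~\cite{V} presented their endomorphism algebras by quivers with relations. Starting from this presentation, Yang~\cite[Theorem 5.5]{Y} showed that two such algebras, for tubes of the same rank, are derived equivalent exactly when their quivers have equally many 3-cycles.

Yang's proof first determines how the quiver changes under mutation. It then checks case by case, with criteria of Ladkani~\cite{L2} and Hu--Xi~\cite{HX1}, which mutations give derived equivalences. It reduces to the normal form of Buan--Vatne~\cite{BV} for type $A$, and moves the loop into place by a further sequence of mutations. Since the algebras are gentle, one can also apply the complete derived invariant of Amiot--Plamondon--Schroll~\cite{APS} and Opper~\cite{O}, which relies on the surface model of the derived category. The proof given here needs only Vatne's presentation and Rickard's theorem on tilting complexes.

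In Section~\ref{s:gluing} we construct the one derived equivalence that we use. Suppose that a Gorenstein algebra $B$ is glued to another algebra at a vertex $v$, and that the projective $B$-module at $v$ is the injective $B$-module at $w$. Replacing the projective $B$-modules by the injective ones moves the gluing point from $v$ to $w$ (Proposition~\ref{p:move}). The closest precedents are the extension of derived equivalences to one-point extensions by Barot--Lenzing~\cite{BL}, and Ladkani's use of the injective cogenerator for triangular matrix rings~\cite{L1}. The algebras glued here need not be triangular. Hu--Xi~\cite{HX2} treat a different way of gluing vertices, by pullbacks. The move was suggested by the fact that the Nakayama functor of a gentle algebra rotates the boundary of its surface~\cite{AG,OPS}, but this fact is not used.

In Section~\ref{s:derived} we deduce the classification (Theorem~\ref{t:main}). We write the quivers as bracketings, so that the move becomes an identity between a left-nested and a right-nested bracketing. A normal form follows in a few lines, and the loop never moves. Rooted quivers of type $A$ and their standard forms appear in the work of Bastian--Holm--Ladkani~\cite{BHL}, where they are treated by mutation. As in~\cite{BV,Y}, the classes are separated by the Cartan determinant.

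Section~\ref{s:pr} is independent of these two sections. It reproves the other principal result of~\cite{Y}, the description of the objects finitely presented by a maximal rigid object. The necessary background is collected in Section~\ref{s:prelim}.

We work over an arbitrary field $k$, and all functors are $k$-linear. Modules are finite-dimensional right modules, and paths are composed from left to right. The indecomposable projective and injective modules at a vertex $i$ are denoted by $P_i$ and $I_i$.

\section{Preliminaries on the cluster tube}\label{s:prelim}

\subsection{The tube and the cluster tube}
Let $n\geq2$. The tube $\ct_n$ is the hereditary category of finite-dimensional nilpotent representations of the quiver with vertices $\mathbb Z/n$ and arrows $i\to i-1$. We write $(a,b)$ for the indecomposable object of length $b$ with socle at $a$. The Auslander--Reiten translation is given by $(\tau M)_i=M_{i+1}$, and $\Ext^1(N,M)$ is dual to $\Hom(M,\tau N)$.

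The cluster tube is the orbit category $\cc_n=D^b(\ct_n)/\tau^{-1}\Sigma$. It is triangulated, the projection from $D^b(\ct_n)$ is a triangle functor~\cite{K}, and $\Sigma\cong\tau$ on $\cc_n$. Each of its objects is isomorphic to one of $\ct_n$, and for $M,N\in\ct_n$ we have
\begin{equation}\label{e:hom}
\Hom_{\cc_n}(M,N)=\Hom_{\ct_n}(M,N)\oplus\Ext^1_{\ct_n}(M,\tau^{-1}N).
\end{equation}
We write $f_0$ for the first component of a morphism $f$. Then $(gf)_0=g_0f_0$.

\subsection{Maximal rigid objects}
An object $T$ is \emph{rigid} if $\Hom_{\cc_n}(T,\Sigma T)=0$. It is \emph{maximal rigid} if moreover $T\oplus N$ is rigid only for $N\in\add T$. Let $\cw\subset\ct_n$ consist of the representations vanishing at the vertex $n$, that is, of the representations of a linear quiver of type $A_{n-1}$. By~\cite[Proposition 2.6]{BMV}, the maximal rigid objects are the shifts of the tilting objects of $\cw$.

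\subsection{Their endomorphism algebras}
Let $0$ denote the empty quiver.

\begin{definition}
\emph{Rooted quivers} are defined recursively. Let each of $X$ and $Y$ be $0$ or a rooted quiver, and call their roots $x$ and $y$. The rooted quiver $\langle X,Y\rangle$ is obtained from $X\sqcup Y$ by adding a vertex $r$, its root, and those of the arrows
\[r\to x,\qquad x\to y,\qquad y\to r\]
whose two ends exist. We write $1=\langle0,0\rangle$ for the one-vertex quiver.
\end{definition}

Let $t(X)$ be the number of 3-cycles of a rooted quiver $X$, and $s(X)$ the number of arrows in no 3-cycle. Then $X$ has $1+s(X)+2t(X)$ vertices. Let $B_X$ be the path algebra of $X$ modulo the paths of length two contained in a 3-cycle. A path which visits a vertex twice runs round a 3-cycle, so it is zero. Hence $B_X$ is finite-dimensional, and $e_vB_Xe_v=k$ for every vertex $v$.

\begin{theorem}[Vatne {\cite[Theorem 2.1]{V}}]\label{t:vatne}
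Let $T$ be a basic maximal rigid object of $\cc_n$. There is a rooted quiver $X$ with $n-1$ vertices such that $\End_{\cc_n}(T)$ is obtained from $B_X$ by adding a loop $\varphi$ at the root and the single relation $\varphi^2=0$.
\end{theorem}

This is the explicit form in which Vatne's proof gives the result; our brackets are his subwing triples. The field is algebraically closed in~\cite{V}, but this is no restriction. The objects $(a,b)$ are defined over $k$, and $\Hom$ and $\Ext^1$ between them commute with extension of scalars. Each of Vatne's arrows spans one of the two summands in~\eqref{e:hom}. So it is defined over $k$ after rescaling, and rescaling does not affect monomial relations.

\section{Gluing at a vertex}\label{s:gluing}

In this section, an algebra is a finite-dimensional algebra given by a quiver with monomial relations. It is \emph{pointed} if a vertex has been chosen. Let $C$ be a pointed algebra, and let $v$ be a vertex of an algebra $B$. We form
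\[\Lambda=C\vee_vB\]
by identifying the chosen vertex of $C$ with $v$. The relations of $B$ and of $C$ are kept, and no others are added.

\subsection{Morphisms over a glued algebra}
There are functors $\proj B\to\proj\Lambda$ and $\proj C\to\proj\Lambda$ which send each $P_i$ to $P_i$ and each path to itself. We apply them termwise to complexes and omit them from the notation. The projective module at the gluing vertex is called $V$ over each of the three algebras. For an algebra $R$ and $F,G\in K^b(\proj R)$, we abbreviate
\[R(F,G)=\bigoplus_{d\in\mathbb Z}\Hom_{K^b(\proj R)}(F,\Sigma^dG).\]

\begin{lemma}\label{l:hom}
Assume that $e_vBe_v=k$, and put $J=\rad C(V,V)$. For $M,N\in\proj C$ and $F,G\in K^b(\proj B)$, composition induces isomorphisms of graded vector spaces
\begin{align*}
C(M,N)&\xrightarrow{\ \sim\ }\Lambda(M,N),\\
C(V,N)\otimes B(F,V)&\xrightarrow{\ \sim\ }\Lambda(F,N),\\
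B(V,G)\otimes C(M,V)&\xrightarrow{\ \sim\ }\Lambda(M,G),\\
B(F,G)\oplus\bigl(B(V,G)\otimes J\otimes B(F,V)\bigr)&\xrightarrow{\ \sim\ }\Lambda(F,G).
\end{align*}
\end{lemma}

\begin{proof}
Cut a path of $\Lambda$ into maximal segments lying in $B$ or in $C$. The path is nonzero if and only if all its segments are. A segment in $B$ between two segments in $C$ is a nontrivial path from $v$ to $v$, so it is zero. Thus a nonzero path either lies in $B$, or has exactly one segment in $C$, with a possibly trivial path of $B$ on each side.

When $M,N,F,G$ are indecomposable projective modules, this says that the four maps are bijections on the bases of paths. The maps are natural, so for complexes $F,G$ they give isomorphisms of Hom complexes. Now take cohomology and use the K\"unneth formula over $k$.
\end{proof}

\subsection{Moving the gluing vertex}
An algebra is \emph{Gorenstein} if its injective modules have finite projective dimension and its projective modules have finite injective dimension.

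We use Rickard's theorem~\cite{R} in the following form. Suppose that $U$ generates $K^b(\proj\Lambda)$ as a thick subcategory and that $\Lambda(U,U)$ is concentrated in degree $0$. Then $\Lambda$ and $\Lambda(U,U)$ are derived equivalent. Moreover, derived equivalent algebras have triangle equivalent categories $K^b(\proj)$.

\begin{proposition}\label{p:move}
Let $B$ be Gorenstein, and let $v,w$ be vertices of $B$ with $P_v\cong I_w$ and $e_vBe_v=k$. Then $\Lambda=C\vee_vB$ and $\Lambda'=C\vee_wB$ are derived equivalent for every pointed algebra $C$.
\end{proposition}

\begin{proof}
For each vertex $i$ of $B$, let $U_i\in K^b(\proj B)$ be a projective resolution of $I_i$, choosing $U_w=P_v=V$. For each vertex $i$ of $C$, let $U_i=P_i$. The two definitions agree at the gluing vertex of $\Lambda'$. So we have one object $U_i$ of $K^b(\proj\Lambda)$ for each vertex of $\Lambda'$. Let $U$ be their direct sum.

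Each projective $B$-module has a finite injective resolution. Hence the thick subcategory generated by $U$ contains the projective modules at the vertices of $B$, as well as those at the vertices of $C$. It is therefore all of $K^b(\proj\Lambda)$.

There are no higher extensions between injective modules. So for vertices $i,j$ of $B$, the Nakayama functor gives isomorphisms
\begin{equation}\label{e:nu}
B(P_i,P_j)\xrightarrow{\ \sim\ }\Hom_B(I_i,I_j)=B(U_i,U_j),
\end{equation}
compatible with composition. In particular $e_wBe_w\cong B(V,V)=k$, so Lemma~\ref{l:hom} applies to $\Lambda'$ as well as to $\Lambda$.

Send each arrow of $B$ to its image under~\eqref{e:nu}, and each arrow of $C$ to itself. Since $\Lambda'$ has only the relations of $B$ and of $C$, this defines an algebra homomorphism from $\Lambda'$ to the degree $0$ part of $\Lambda(U,U)$. Consider its components $\Lambda'(P_i,P_j)\to\Lambda(U_i,U_j)$. Lemma~\ref{l:hom}, applied on both sides, identifies each of them with a direct sum of tensor products of maps~\eqref{e:nu} and identity maps. So they are all bijective. Thus $\Lambda(U,U)$ is concentrated in degree $0$ and isomorphic to $\Lambda'$, and Rickard's theorem applies.
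\end{proof}

\section{Derived equivalence classification}\label{s:derived}

For a rooted quiver $X$ with root $r$, we write $C\vee X$ for $C\vee_rB_X$. The algebras in Theorem~\ref{t:vatne} are of this form, with $C=k[\varphi]/(\varphi^2)$.

Write $X\sim X'$ if $C\vee X$ and $C\vee X'$ are derived equivalent for \emph{every} pointed algebra $C$. This equivalence relation is compatible with brackets:
\begin{equation}\label{e:cong}
X\sim X'\quad\Longrightarrow\quad
\langle X,Y\rangle\sim\langle X',Y\rangle\ \text{ and }\ \langle Y,X\rangle\sim\langle Y,X'\rangle .
\end{equation}
Indeed, $C\vee\langle X,Y\rangle=C'\vee X$, where $C'$ is $C\vee\langle1,Y\rangle$ pointed at the displayed vertex $1$. The second case is symmetric.

The next lemma is a special case of results of Gei\ss--Reiten~\cite{GR} and of Keller--Reiten~\cite{KR}. We include a direct proof.

\begin{lemma}\label{l:gor}
For every rooted quiver $X$, the algebra $B=B_X$ is Gorenstein.
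\end{lemma}

\begin{proof}
We have $\rad B=\bigoplus_\alpha\alpha B$, the sum being over all arrows. If $\alpha$ lies in no 3-cycle, then $\alpha B$ is projective. If it lies in a 3-cycle $i\xrightarrow{\alpha}j\xrightarrow{\beta}l\xrightarrow{\gamma}i$, then $\alpha B$ has a projective resolution
\[\cdots\to e_iB\xrightarrow{\gamma\cdot}e_lB\xrightarrow{\beta\cdot}e_jB\xrightarrow{\alpha\cdot}\alpha B\to0 .\]
So $\Ext^1_B(\alpha B,B)$ is the middle cohomology of $Be_j\xrightarrow{\cdot\beta}Be_l\xrightarrow{\cdot\gamma}Be_i$. This vanishes, because a nonzero path $q$ ending at $l$ satisfies $q\gamma=0$ only if its last arrow is $\beta$.

Hence $\Ext^2_B(B/\rad B,B)=\Ext^1_B(\rad B,B)=0$, and $B$ has injective dimension at most $1$ as a right module. The same argument applies to left modules. By duality, injective right modules have projective dimension at most $1$.
\end{proof}

Let each of $Y_1,\dots,Y_m$ be $0$ or a rooted quiver. Define
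\begin{align*}
L(Y_1,\dots,Y_m)&=\langle\cdots\langle\langle1,Y_1\rangle,Y_2\rangle\cdots,Y_m\rangle,\\
R(Y_1,\dots,Y_m)&=\langle Y_1,\langle Y_2,\cdots\langle Y_m,1\rangle\cdots\rangle\rangle .
\end{align*}
For $m=0$ both are equal to $1$.

\begin{lemma}\label{l:comb}
We have $L(Y_1,\dots,Y_m)\sim R(Y_1,\dots,Y_m)$.
\end{lemma}

\begin{proof}
The two sides are the same quiver with different roots. This quiver consists of a path
\[v_0\longleftarrow v_1\longleftarrow\cdots\longleftarrow v_m\]
together with, for each $Y_i\neq0$, a copy of $Y_i$ whose root $y_i$ is attached by arrows $v_{i-1}\to y_i\to v_i$. The root of $L$ is $v_m$, and the root of $R$ is $v_0$.

Both $v_i\to v_{i-1}\to y_i$ and $y_i\to v_i\to v_{i-1}$ are relations. So the nonzero paths starting at $v_m$ are the initial parts of the displayed path, and the nonzero paths ending at $v_0$ are its final parts. Therefore $P_{v_m}$ and $I_{v_0}$ are both isomorphic to the uniserial module given by the displayed path. Apply Lemma~\ref{l:gor} and Proposition~\ref{p:move}.
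\end{proof}

\begin{proposition}\label{p:normal}
If $s(X)=s(X')$ and $t(X)=t(X')$, then $X\sim X'$.
\end{proposition}

\begin{proof}
Let $\ba=(a_1,\dots,a_m)$ and $\bb$ be words in the letters $0$ and $1$, and let $\varepsilon$ be a letter. We use~\eqref{e:cong} and Lemma~\ref{l:comb} freely. First,
\begin{equation}\label{e:letter}
\langle L(\ba),\varepsilon\rangle=L(\ba,\varepsilon),\qquad
\langle\varepsilon,L(\ba)\rangle\sim\langle\varepsilon,R(\ba)\rangle=R(\varepsilon,\ba)\sim L(\varepsilon,\ba).
\end{equation}
Next, applying Lemma~\ref{l:comb} to the sequence $a_1,\dots,a_m,L(\bb)$ and then using~\eqref{e:letter}, we get
\begin{equation}\label{e:product}
\langle L(\ba),L(\bb)\rangle\sim\langle a_1,\cdots\langle a_m,\langle L(\bb),1\rangle\rangle\cdots\rangle\sim L(\ba,\bb,1).
\end{equation}
A bracket with exactly one nonempty entry creates one arrow in no 3-cycle, and by~\eqref{e:letter} it adds a letter $0$. A bracket with two nonempty entries creates one 3-cycle, and by~\eqref{e:product} it adds a letter $1$. By induction, every rooted quiver $X$ is equivalent to some $L(\ba)$, where $\ba$ has $s(X)$ letters $0$ and $t(X)$ letters $1$.

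It remains to see that the order of the letters does not matter. Lemma~\ref{l:comb} for the one-term sequence $L(0)$ gives the middle step of
\[L(1,0)\sim\langle1,L(0)\rangle\sim\langle L(0),1\rangle=L(0,1).\]
By~\eqref{e:letter}, this equivalence persists when letters are added at either end. So any two adjacent letters can be exchanged.
\end{proof}

\begin{theorem}[Yang {\cite[Theorem 5.5]{Y}}]\label{t:main}
Let $T$ and $T'$ be maximal rigid objects of $\cc_n$. The algebras $\End_{\cc_n}(T)$ and $\End_{\cc_n}(T')$ are derived equivalent if and only if their quivers contain equally many 3-cycles.
\end{theorem}

\begin{proof}
Up to Morita equivalence we may take $T$ and $T'$ basic. By Theorem~\ref{t:vatne}, the two algebras are $C\vee X$ and $C\vee X'$, where $C=k[\varphi]/(\varphi^2)$ and both $X$ and $X'$ have $n-1$ vertices. If $t(X)=t(X')$, then also $s(X)=s(X')$, and Proposition~\ref{p:normal} gives a derived equivalence.

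Conversely, the Cartan determinant is a derived invariant, being the Gram determinant of the Euler form on $K_0(K^b(\proj))$. By Lemma~\ref{l:det} below, it equals $2^{t(X)+1}$ and $2^{t(X')+1}$ for the two algebras. So a derived equivalence forces $t(X)=t(X')$.
\end{proof}

Write $\det C$ for the Cartan determinant of $C$. For gentle algebras the following formula is due to Holm~\cite{H}; the induction is that of~\cite{BV}.

\begin{lemma}\label{l:det}
We have $\det(C\vee X)=2^{t(X)}\det C$.
\end{lemma}

\begin{proof}
We first show that $\det(C\vee_vB)=\det C\cdot\det B$ whenever $e_vBe_v=k$. Put $b_{ij}=\dim B(P_i,P_j)$. In the Cartan matrix of $C\vee_vB$, subtract $b_{iv}$ times row $v$ from row $i$, for each vertex $i\neq v$ of $B$. By Lemma~\ref{l:hom}, the new row $i$ has entry $0$ in the columns of $C$, and entry $b_{ij}-b_{iv}b_{vj}$ in each other column $j$. The matrix is now block triangular. One diagonal block is the Cartan matrix of $C$, and the other does not depend on $C$. Taking $C=k$ shows that the second block has determinant $\det B$.

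Now $C\vee X$ is built from $C$ by gluing on $s(X)$ arrows and $t(X)$ 3-cycles, one at a time. Their Cartan determinants are
\[\det\begin{pmatrix}1&1\\0&1\end{pmatrix}=1\qquad\text{and}\qquad
\det\begin{pmatrix}1&1&0\\0&1&1\\1&0&1\end{pmatrix}=2.\qedhere\]
\end{proof}

Taking $C=k$ in the proof of Theorem~\ref{t:main} recovers the classification of Buan--Vatne~\cite{BV} for cluster-tilted algebras of type $A$.

\section{Finitely presented objects}\label{s:pr}

For classes $\mathcal X,\mathcal Y$ of objects of $\cc_n$, let $\mathcal X*\mathcal Y$ be the class of objects $M$ admitting a triangle $X\to M\to Y\to\Sigma X$ with $X\in\mathcal X$ and $Y\in\mathcal Y$. This operation is associative. Let $T$ be maximal rigid and put $\ca=\add T$. The objects \emph{finitely presented by $T$} are those of $\pr(T)=\ca*\Sigma\ca$.

Since $\pr(\Sigma T)=\Sigma\pr(T)$, we may assume that $T$ is a tilting object of $\cw$. We use the following standard facts on tilting modules over a hereditary algebra~\cite{HR}.
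\begin{itemize}
\item[a)] The projective-injective object $(1,n-1)$ of $\cw$ is a summand of $T$.
\item[b)] If $M'$ is a quotient of an object of $\ca$, then $\Ext^1(T,M')=0$, and there is an exact sequence $0\to T_1\to T_0\to M'\to0$ with $T_0,T_1\in\ca$.
\item[c)] If $N\in\cw$ and $\Ext^1(N,T)=0$, then there is an exact sequence $0\to N\to T^0\to T^1\to0$ with $T^0,T^1\in\ca$.
\end{itemize}
The second assertion below is~\cite[Proposition 4.8]{Y}.

\begin{proposition}
An object $M$ of $\ct_n$ lies in $\pr(T)$ if and only if the path $p\colon n-1\to\cdots\to1\to n$ acts as zero on $M$. In particular, for $1\leq a\leq n$, the object $(a,b)$ lies in $\pr(T)$ if and only if $a+b\leq2n-1$.
\end{proposition}

\begin{proof}
Suppose that $T'\xrightarrow{f}M\xrightarrow{g}\tau T''\to\Sigma T'$ is a triangle with $T',T''\in\ca$. Let $\iota\colon K\to M$ be the kernel of $g_0$. Since $\tau T''$ vanishes at $n-1$, we have $K_{n-1}=M_{n-1}$. The morphism $g\iota$ is a class in $\Ext^1(K,T'')$. If $\pi\colon E\to K$ is the epimorphism in the corresponding extension, then $g\iota\pi=0$. So $\iota\pi=fh$ for some $h$, and hence $\iota\pi=f_0h_0$. Thus $M_{n-1}$ lies in the image of $f_0$. This image is a subrepresentation vanishing at $n$, so $p$ acts as zero.

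Conversely, suppose that $p$ acts as zero. Let $M'\subset M$ be the sum of the images of all morphisms $T\to M$ in $\ct_n$. Each vector of $M_{n-1}$ generates a quotient of $(1,n-1)$, so it lies in $M'$ by a). Hence $M/M'=\tau N$ with $N\in\cw$. Since $\Hom(T,M')=\Hom(T,M)$ and $\Ext^1(T,M')=0$, we have $\Hom(T,\tau N)=0$, that is, $\Ext^1(N,T)=0$.

Take the sequences given by b) and c). As $\ct_n$ is hereditary, the map $\Ext^1(\tau N,T_0)\to\Ext^1(\tau N,M')$ is onto. Lifting the class of $M$ gives exact sequences
\[0\to T_0\to E\to\tau N\to0,\qquad 0\to T_1\to E\to M\to0 .\]
In $\cc_n$ we have $\tau N\cong\Sigma N\in\ca*\Sigma\ca$ by c). Therefore
\[M\in\{E\}*\Sigma\ca\subset\ca*\ca*\Sigma\ca*\Sigma\ca=\ca*\Sigma\ca,\]
where the last equality holds because $T$ is rigid.

Finally, $p$ acts nontrivially on $(a,b)$ exactly when the interval $[a,a+b-1]$ contains $[jn,jn+n-1]$ for some integer $j$. For $1\leq a\leq n$, this means that $a+b\geq2n$.
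\end{proof}

\end{document}
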